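\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\peb}{\mathrm{Peb}}
\newcommand{\rev}[1]{R^{\bullet}(#1)}
\newcommand{\erank}[1]{\chi'_e(#1)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Pebbling Meets Subdivisions: An Excluded Tree Theorem for DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The black pebble game measures the memory needed to evaluate a DAG when values may be recomputed. Paterson and Hewitt \cite{PH70} introduced it in 1970 and showed that complete binary trees cannot be pebbled with a bounded number of pebbles.

Our main result is that their example is the only obstruction. If a DAG of in-degree at most $\Delta$ contains no subdivision of the complete binary tree of height $h$, directed towards its root, then it can be pebbled with $\Delta\cdot 2^{O(h)}$ pebbles. The bound is polynomial in the size of the excluded tree, and it is optimal up to the constant in the exponent. This is an analogue, for pebbling, of the excluded forest theorem of Robertson and Seymour.

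We also give a polynomial time algorithm which, on a DAG with pebbling number $k$, describes a pebbling with $2^{O(k\log k)}$ pebbles, however large the DAG is. For the reversible game, we deduce that in a bounded in-degree DAG excluding a fixed binary tree, the edge rank coloring number of any spanning in-tree gives the reversible pebbling number up to a constant factor.

Finally, we show that grids are not the only reason for the exponential gap. In contrast with pathwidth, the pebbling number can be $2^k$ in a DAG whose binary trees have height $O(k^2)$ and whose grids have order $O(k)$.
\end{abstract}

\section{Introduction}

A straight-line computation can be drawn as a DAG, with a vertex for each value and an edge from each operand to the value computed from it. Putting a pebble on a vertex stands for keeping that value in a register. A value may be discarded and computed again later, so the number of registers needed can be far smaller than the width of the graph. The \emph{black pebble game} of Paterson and Hewitt \cite{PH70} makes this precise. It begins with an empty graph and has two moves.
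\begin{enumerate}
\item A pebble may be placed on a vertex whose in-neighbors all carry pebbles.
\item A pebble may be removed at any time.
\end{enumerate}
The \emph{pebbling number} $\peb(G)$ is the least $p$ such that each vertex of $G$ can be reached with at most $p$ pebbles on the graph at once. The game underlies the simulation of time by space due to Hopcroft, Paul and Valiant \cite{HPV77}. Bennett \cite{Ben89} introduced a reversible version, and Chan \cite{Chan13} proved that version equivalent to the Dymond--Tompa and Raz--McKenzie games.

On trees, pebbling is governed by familiar graph parameters. The black pebbling number of a binary tree is, up to an additive one, the height of the largest complete binary tree of which it contains a subdivision, that is, its Strahler number. Black-white pebbling of trees is related to min-cut linear arrangement \cite{Yan85}. Komarath, Sarma and Sawlani \cite{KSS}, looking for a link between pebbling and parameters with no computational origin, proved that the reversible pebbling number of a tree is its edge rank coloring number plus one.

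For general DAGs the picture is less clear. The black and reversible pebbling numbers are $\mathsf{PSPACE}$-hard to compute \cite{GLT80,Chan13}, even with additive error \cite{CLNV,DL17}. Lower bounds have been proved family by family: for trees \cite{PH70}, for pyramids \cite{Cook74}, and for graphs built from superconcentrators \cite{PTC77}. This raises a basic question. \emph{What must a DAG contain if it is hard to pebble?}

For pathwidth, the corresponding question is answered by the excluded forest theorem \cite{RS83,BRST91,Die95}: a graph of large pathwidth contains a large complete binary tree. That theorem does not answer our question, because the tree it finds may be oriented in any way. A binary tree directed away from its root has large pathwidth and pebbling number $2$. There is also an excluded arborescence theorem for directed pathwidth \cite{Erde20}, but every DAG has directed pathwidth zero. The difficulty is recomputation. A pebbling may return to a vertex many times, so it is not described by a single ordering of the vertices.

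\paragraph{Our Results:} Let $Bt_h$ be the complete binary tree with $h$ levels, with all edges directed towards the root. A DAG that contains a subdivision of $Bt_h$ needs at least $h$ pebbles. We prove a converse (Theorem~\ref{thm:main}):
\begin{quote}
\emph{If a DAG $G$ of in-degree at most $\Delta$ contains no subdivision of $Bt_h$, then $\peb(G)\le \Delta\cdot 2^{36h}$.}
\end{quote}
Thus a family of bounded in-degree DAGs can be evaluated with a bounded number of registers if and only if it excludes some binary tree. The exponential dependence on $h$ is necessary (Proposition~\ref{prop:tight}). We have not tried to optimize the constant $36$.

The theorem concerns the black game, but it has a consequence for the reversible one. Up to a constant factor, the formula of \cite{KSS} extends from trees to every class of bounded in-degree DAGs that excludes a binary tree (Corollary~\ref{cor:rev}).

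Pathwidth is determined up to a polynomial by the height of the largest binary tree together with the order of the largest grid \cite{GJNW,CC16}. We show that the analogous statement for pebbling is false (Theorem~\ref{thm:grid}).

\paragraph{Complexity of Approximating the Pebbling Number:} Searching through all configurations decides whether $\peb(G)\le k$ in time $n^{O(k)}$. We show that in polynomial time, with an exponent independent of $k$, one can find a subdivision of some $Bt_h$ together with a description of a pebbling that uses $\Delta\cdot 2^{O(h\log h)}$ pebbles (Theorem~\ref{thm:alg}). To our knowledge, this is the first polynomial time algorithm for the black pebble game whose guarantee depends only on the optimum.

\section{Preliminaries}

Paths are directed and may consist of a single vertex. \emph{Disjoint} means vertex-disjoint, and logarithms are in base $2$. Throughout, $\Delta\ge1$ is an upper bound on the in-degree. A DAG is \emph{rooted} if it has a unique sink. We identify a set of vertices with the subgraph it induces, and we write $V(\cM)$ for the set of vertices on a family $\cM$ of paths.

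Every DAG comes with a fixed topological order, which its subgraphs inherit. An \emph{interval} is a possibly empty set of consecutive vertices. To \emph{cut} a DAG into intervals is to partition it into intervals, listed from first to last. A path that meets an interval meets it in a subpath.

\begin{definition}[Trees and Forks]
An \emph{$h$-tree} in $G$ is a subgraph that is a subdivision of $Bt_h$. In particular, a $1$-tree is a single vertex. An $h$-tree \emph{ending at $v$} is an $h$-tree together with a path from its root to $v$. A \emph{fork} is a $2$-tree ending at some vertex. The root of the $2$-tree is the \emph{branch vertex} of the fork.
\end{definition}

The vertices of an $h$-tree can be partitioned into $2^{h-1}$ paths, one starting at each leaf.

\begin{theorem}[Menger; Perfect \cite{Per68}]\label{thm:menger}
Let $Y$ and $E$ be sets of vertices in a digraph.
\begin{enumerate}
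\item The maximum number of disjoint paths from $Y$ to $E$ equals the minimum size of a set of vertices meeting every path from $Y$ to $E$.
\item Suppose that $E_0\subseteq E$ is the set of last vertices of some disjoint paths from $Y$, and that there are more than $|E_0|$ disjoint paths from $Y$ to $E$. Then for some $z\in E\setminus E_0$, the set $E_0\cup\{z\}$ is also the set of last vertices of some disjoint paths from $Y$.
\end{enumerate}
The paths and sets can be found in polynomial time.
\end{theorem}

The pebbling number does not increase when we pass to a subgraph, since we can ignore the moves made outside it. The empty graph has pebbling number $0$. When we run a pebbling while \emph{holding} some pebbles, we ignore its moves on the held vertices.

In a rooted DAG, a set $X$ \emph{isolates} the source $y$ if $y$ is the only source with a path to the sink that avoids $X$.

\begin{lemma}[Open Path Argument \cite{PH70,Cook74}]\label{lem:open}
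If every set that isolates a source of a rooted DAG $G$ has at least $b$ vertices, then $\peb(G)\ge b+1$. In particular, a DAG containing an $h$-tree has pebbling number at least $h$.
\end{lemma}
\begin{proof}
In a pebbling of the sink, consider the first move after which every path from a source to the sink carries a pebble. This move pebbles a vertex $y$ that lies on all such paths that were free of pebbles. The in-neighbors of $y$ carried pebbles, so all these paths start at $y$. Hence the previous configuration isolates $y$.

A set that isolates a leaf of an $h$-tree has a vertex in each of the $h-1$ branches that join the path from that leaf to the root.
\end{proof}

We use two standard ways of combining pebblings. See \cite{HPV77} for the first and \cite[Lemma 7]{BD24} for the second.

\begin{lemma}\label{lem:basic}
Let $G$ be a DAG.
\begin{enumerate}
\item If the vertices are partitioned into $A$ and $B$ with no edge from $B$ to $A$, then $\peb(G)\le\peb(A)+\peb(B)+\Delta$.
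\item For every set $X$ of vertices, $\peb(G)\le |X|+\peb(G-X)+\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Follow a pebbling of $B$. Before each placement, pebble the required in-neighbors in $A$ one at a time, and hold them until the placement is made.

(2) Pebble the vertices of $X$ in topological order and hold them. A vertex $u\notin X$ can be pebbled with $\peb(G-X)$ further pebbles once all vertices of $X$ before $u$ are held. To pebble the next vertex of $X$, do this for each of its in-neighbors outside $X$.
\end{proof}

\section{Pebbling meets Subdivisions}

This section proves the main theorem, by induction on $h$. We cut the graph into intervals that are slightly too hard to exclude an $(h-1)$-tree. If few disjoint paths pass through each interval, then we can pebble the graph from left to right, holding a small separator (Lemma~\ref{lem:sweep}). So suppose that many disjoint paths pass through one interval. If one of them misses an $(h-1)$-tree there, then we can join that tree to an earlier one and obtain an $h$-tree (Lemma~\ref{lem:join}).

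The hard case is that every one of the paths runs into every $(h-1)$-tree of the interval. We then build an $h$-tree out of the intersections themselves. This is done in Lemmas~\ref{lem:fork}--\ref{lem:hit}, which do not mention pebbles.

The first lemma finds disjoint forks, or else a small separator. Its proof pushes a separator towards the sources while growing a forest behind it. This idea comes from the proofs of the excluded forest theorem in \cite{BRST91,Die95}.

\begin{lemma}\label{lem:fork}
Let $Y$ be a set of sources of a DAG $D$, and let $E$ be a set of $s$ vertices such that there are $s$ disjoint paths from $Y$ to $E$. Then for some $a\ge0$ both of the following hold.
\begin{enumerate}
\item There are $a$ disjoint forks that have their leaves in $Y$ and end in $E$.
\item There are sets $S\subseteq Y$ and $Z$, with $|S|\le s+a$ and $|Z|\le 3a$, such that $S\cup Z$ meets every path from $Y$ to $E$.
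\end{enumerate}
\end{lemma}
\begin{proof}
Consider a forest $\Phi\subseteq D$ with $s$ components, each of them a path or a fork ending in $E$. Let $X$ consist of the first vertices of the paths and the leaves of the forks. Let $B$ be the set of branch vertices. We call $(\Phi,U)$ a \emph{state} if $U$ is a set of vertices such that
\begin{itemize}
\item[(a)] $U$ is disjoint from $\Phi$, and $Y\subseteq U\cup X$;
\item[(b)] every edge leaving $U$ ends in $X\cup B$;
\item[(c)] there are $|X|$ disjoint paths from $Y$ to $X$ inside $U\cup X$.
\end{itemize}
The one-vertex paths on $E$, with $U=V(D)\setminus E$, form a state. Choose a state with as many forks as possible and, subject to this, with $|U|$ as small as possible.

We claim that the first vertex $x$ of any path component of $\Phi$ lies in $Y$. Suppose not. Let $N$ be the set of in-neighbors of $x$ in $U$, and put
\[
D'=(U\cup X)\setminus\{x\},\qquad E'=(X\setminus\{x\})\cup N .
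\]
Each path in (c) meets $X$ only in its last vertex. So the path ending at $x$ enters it from some $x^-\in N$. Deleting $x$ from this path leaves a family $\mathcal L$ of $|X|$ disjoint paths from $Y$ to $E'$ in $D'$. There are two cases.

\begin{itemize}
\item \emph{$D'$ has more than $|X|$ disjoint paths from $Y$ to $E'$.} By Theorem~\ref{thm:menger}(2), there is $z\in N\setminus\{x^-\}$ such that $(X\setminus\{x\})\cup\{x^-,z\}$ is the set of last vertices of disjoint paths from $Y$ in $D'$. Add the edges $x^-x$ and $zx$ to $\Phi$, and remove $x^-$ and $z$ from $U$. The vertex $x$ moves from $X$ to $B$, and $x^-$ and $z$ join $X$. The result is a state with one more fork, a contradiction.

\item \emph{A set $X'$ of size $|X|$ meets every path from $Y$ to $E'$ in $D'$.} Then $X'$ consists of one vertex from each path of $\mathcal L$. Let $U'$ be the set of vertices reachable from $Y\setminus X'$ in $D'-X'$. It avoids $E'$, so $U'\subseteq U\setminus N$. In particular, no edge goes from $U'$ to $x$, and so every edge leaving $U'$ ends in $X'\cup B$. On each path of $\mathcal L$, the vertices before $X'$ lie in $U'$. The vertices after $X'$ do not, since otherwise $U'$ would meet $E'$. Extend $\Phi$ backwards by the edge $x^-x$ and by the parts of the paths of $\mathcal L$ from $X'$ onwards. Together with $U'$, this is a state with the same number of forks. But $|U'|<|U|$, a contradiction.
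\end{itemize}

This proves the claim. Let $a$ be the number of forks in $\Phi$. Extending them by the paths in (c) proves (1). By (a) and (b), every path from $Y$ to $E$ meets $X\cup B$. Put $S=X\cap Y$ and $Z=(X\setminus Y)\cup B$. We have $|X|=s+a$ and $|B|=a$, and the claim gives $|X\setminus Y|\le 2a$. This proves (2).
\end{proof}

Next we show that if many paths are met by a few, then a constant fraction of the many can be merged in pairs.

\begin{lemma}\label{lem:merge}
Let $P_1,\dots,P_m$ be paths in a DAG $D$, with no vertex on more than two of them. Suppose that their first vertices $y_1,\dots,y_m$ are distinct sources and that their last vertices $e_1,\dots,e_m$ are distinct. Let $\cM$ be a family of at most $\ell$ disjoint paths such that every $P_i$ meets $V(\cM)$. If $m\ge32\ell$, then $D$ has at least $m/128$ disjoint forks that have their leaves among the $y_i$ and end among the $e_i$.
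\end{lemma}
\begin{proof}
Choose a vertex $q_i$ of $P_i$ in $V(\cM)$. For each path of $\cM$, list the indices $i$ with $q_i$ on that path in the order of the $q_i$, breaking ties arbitrarily. Pair the first with the second, the third with the fourth, and so on. This gives at least $(m-\ell)/2$ pairs $(i,j)$. The \emph{segment} of a pair is the part of its path of $\cM$ from $q_i$ to $q_j$. A vertex that lies on several segments is an end of each, and it equals $q_i$ for at most two indices $i$. So no vertex lies on more than two segments.

Let $Y=\{y_1,\dots,y_m\}$. For each pair $(i,j)$ consider the path $P_j$. A set meeting all these paths has at least $(m-\ell)/4$ vertices. By Menger's theorem, we can keep $s\ge(m-\ell)/4$ of the pairs so that there are $s$ disjoint paths from $Y$ to the set $E$ of their vertices $e_j$.

Each kept pair $(i,j)$ has two \emph{routes} from $Y$ to $E$. One is $P_j$. The other follows $P_i$ to $q_i$, then the segment to $q_j$, and then $P_j$ to $e_j$. A given vertex lies on at most $10$ routes: at most $2$ before they reach their segments, at most $4$ on their segments, and at most $4$ after them. A vertex of $Y$ lies on at most one route, since it is a source.

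Apply Lemma~\ref{lem:fork}. The set $S\cup Z$ meets all $2s$ routes, so
\[
2s\le |S|+10|Z|\le s+31a .
\]
Hence $a\ge s/31\ge(m-\ell)/124\ge m/128$.
\end{proof}

Repeating this step in successive intervals builds a tree. In the rest of this section, $h\ge2$, $\ell\ge1$ and
\[
t=2^h .
\]

\begin{lemma}\label{lem:windows}
Cut a DAG $G$ into intervals $W_1,\dots,W_h$, and let $\cM$ be a family of at most $\ell$ disjoint paths. Call a path \emph{good} if it meets $V(\cM)$ in each $W_i$. Then $G$ contains an $h$-tree, or some set of fewer than $\ell t^7$ vertices meets every good path.
\end{lemma}
\begin{proof}
Form an auxiliary digraph on $V(G)\times\{0,1\}$. The second coordinate records a visit to $V(\cM)$ in the current interval. The edges are
\begin{itemize}
\item $(v,0)\to(v,1)$, for $v\in V(\cM)$;
\item $(u,b)\to(v,b)$, for $b\in\{0,1\}$ and each edge $uv$ inside one interval;
\item $(u,1)\to(v,0)$, for each edge $uv$ from some $W_i$ to $W_{i+1}$.
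\end{itemize}
The good paths are exactly the projections of the paths from $W_1\times\{0\}$ to $W_h\times\{1\}$. Let $q=\ell t^7=\ell\cdot128^h$. If fewer than $q$ vertices meet all these auxiliary paths, their projections meet all good paths, and we are done.

Otherwise, Menger's theorem gives $q$ disjoint auxiliary paths. Their projections $P_1,\dots,P_q$ are good, and no vertex lies on more than two of them. Let $v_{j,i}$ be the last vertex of $P_j$ in $W_i$. The $j$th auxiliary path contains $(v_{j,i},1)$. So for fixed $i$, the vertices $v_{j,i}$ are distinct.

We show by induction on $i\le h$ that there is a set $J_i$ of at least $q/128^{i-1}$ indices, and disjoint $i$-trees in $W_1\cup\dots\cup W_i$ ending at the vertices $v_{j,i}$ with $j\in J_i$. For $i=1$, take the vertices $v_{j,1}$ themselves.

Let $i<h$. Let $D$ be the union of the subpaths of $P_j$ from $v_{j,i}$ to $v_{j,i+1}$, for $j\in J_i$, and of the parts of the paths of $\cM$ inside $W_{i+1}$. The vertices $v_{j,i}$ are sources of $D$, and all other vertices of $D$ lie in $W_{i+1}$. Since $|J_i|\ge32\ell$, Lemma~\ref{lem:merge} gives at least $|J_i|/128$ disjoint forks. To each leaf of each fork, attach the $i$-tree ending there. We obtain the required disjoint $(i+1)$-trees. Since $J_h$ is not empty, $G$ contains an $h$-tree.
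\end{proof}

In Lemma~\ref{lem:windows}, all paths must meet $V(\cM)$ in the same intervals. We can remove this requirement at a polynomial cost.

\begin{lemma}\label{lem:many}
Let $G$ be a DAG with no $h$-tree, cut into $n$ intervals, where $n$ is a power of two. Let $\cM$ be a family of at most $\ell$ disjoint paths. Then some set of at most $n^2\ell t^7$ vertices meets every path that meets $V(\cM)$ in at least $t$ of the intervals.
\end{lemma}
\begin{proof}
Place the intervals, in order, at the leaves of a complete binary tree. Let $P$ be a path as in the statement, and mark the intervals in which it meets $V(\cM)$. Walk from the root to a leaf, always entering a child with at least as many marked leaves below it as its sibling. At each step, the number of marked leaves below the current node is unchanged if the sibling has none, and drops by a factor of at most two otherwise. It starts at $2^h$ or more and ends at $1$. So there are $h$ steps at which the sibling has a marked leaf.

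The leaves below these $h$ siblings form $h$ disjoint intervals of $G$, and $P$ meets $V(\cM)$ in each of them. Call this $h$-tuple of intervals the \emph{pattern} of $P$. A pattern is determined by the final leaf and a subset of the $\log n$ steps, so there are at most $n^2$ patterns.

For each pattern, enlarge its intervals until they partition $G$, and apply Lemma~\ref{lem:windows}. All paths with that pattern are good. The union of the resulting sets is as required.
\end{proof}

The next lemma is the core of the proof. It applies Lemma~\ref{lem:many} twice, with the roles of two families of paths exchanged. Extracting structure from two intersecting families of paths is a familiar theme in digraphs; see \cite{RRST96}.

\begin{lemma}\label{lem:hit}
Let $G$ be a DAG with no $h$-tree, and let $\cP$ be a family of $t^{21}$ disjoint paths. Then some set of at most $t^{35}$ vertices meets every path that meets at least $t^{20}$ members of $\cP$.
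\end{lemma}
\begin{proof}
Cut $G$ into intervals from left to right. Close the current interval as soon as it contains a path that meets $t^{19}$ members of $\cP$. The last interval may remain unclosed. One vertex lies on at most one member of $\cP$, so no path inside an interval meets more than $t^{19}$ members.

Put $n=2t^3$, and suppose that at least $n$ intervals are closed. From each of the first $n$, take a path that meets $t^{19}$ members of $\cP$. These form a family $\cM$ of $n$ disjoint paths. Merge all later intervals into the $n$th, and apply Lemma~\ref{lem:many} to $\cM$. We get a set of at most $n^3t^7$ vertices. The members of $\cP$ are disjoint, so at most $n^3t^7$ of them meet this set. Each of the others meets fewer than $t$ paths of $\cM$. Counting intersecting pairs in $\cM\times\cP$ gives
\[
2t^{22}=n\,t^{19}\le t\cdot t^{21}+n\cdot n^3t^7=t^{22}+16t^{19}.
\]
This is false, because $t\ge4$.

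So there are at most $n$ intervals, and we add empty ones to make exactly $n$. A path that meets $t^{20}$ members of $\cP$ must meet $V(\cP)$ in at least $t$ intervals. Apply Lemma~\ref{lem:many} with $\cP$ in the role of $\cM$. It gives a set of at most $n^2t^{21}t^7=4t^{34}\le t^{35}$ vertices meeting all such paths.
\end{proof}

We now return to pebbling. Let a DAG be cut into intervals $B_1,\dots,B_k$. A path \emph{crosses} $B_j$ if it starts in $B_1\cup\dots\cup B_{j-1}$ and ends at a vertex of $B_1\cup\dots\cup B_j$ that has an out-neighbor in $B_{j+1}\cup\dots\cup B_k$. Such a path need not meet $B_j$. No path crosses $B_1$ or $B_k$.

\begin{lemma}\label{lem:sweep}
Let a DAG $H$ be cut into intervals $B_1,\dots,B_k$. Suppose that for each $j$ we have $\peb(B_j)\le p$, and at most $M$ disjoint paths cross $B_j$. Then $\peb(H)\le 2M+2p+\Delta$.
\end{lemma}
\begin{proof}
Write $H_j=B_1\cup\dots\cup B_j$. We construct sets $X_j\subseteq H_j$ of size at most $M$ such that $X_j$ meets every path crossing $B_j$. Put $X_1=\emptyset$.

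For $j\ge2$, let $R_j$ be the set of vertices of $H_j$ from which some path that avoids $X_{j-1}$ leads to a vertex outside $H_{j-1}$. Then
\[
B_j\subseteq R_j\subseteq B_{j-1}\cup B_j .
\]
The second inclusion holds because a path that starts before $B_{j-1}$ and leaves $H_{j-1}$ has an initial part that crosses $B_{j-1}$. Every in-neighbor of a vertex of $R_j$ lies in $R_j\cup X_{j-1}$. So while holding $X_{j-1}$, we can pebble any vertex of $R_j$ with $2p+\Delta$ further pebbles, by Lemma~\ref{lem:basic}(1).

By Menger's theorem in the subgraph $R_j\cup X_{j-1}$, some set $X_j\subseteq R_j\cup X_{j-1}$ of size at most $M$ meets all paths in this subgraph that cross $B_j$. Now take any path crossing $B_j$, and let $u$ be its last vertex in $H_{j-1}$. Then $u$ has an out-neighbor outside $H_{j-1}$, so $u\in R_j\cup X_{j-1}$. The later vertices of the path lie in $B_j$. Thus the part of the path from $u$ onwards crosses $B_j$ inside the subgraph, and so it meets $X_j$.

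We move from $X_{j-1}$ to $X_j$ by pebbling the new vertices one at a time and then releasing the old ones. This takes at most $2M+2p+\Delta$ pebbles. Every vertex of $B_j$ can be pebbled while $X_{j-1}$ is held, and every vertex of $B_1$ can be pebbled directly.
\end{proof}

\begin{lemma}\label{lem:join}
Let $G$ be a rooted DAG, and let $A$ be an initial interval containing an $(h-1)$-tree with root $r$. If some path from $r$ to the sink avoids some $(h-1)$-tree of $G-A$, then $G$ contains an $h$-tree.
\end{lemma}
\begin{proof}
Let $T_1$ be the tree in $A$, let $T_2$ be the tree in $G-A$, and let $P$ be the path. Follow a path $P'$ from the root of $T_2$ towards the sink until it first meets $P$, at a vertex $z$. The path $P'$ avoids $A$ and the path $P$ avoids $T_2$, so $z$ lies in neither tree. By acyclicity, $P$ meets $T_1$ only in its root, and $P'$ meets $T_2$ only in its root. The two trees and the two paths to $z$ form an $h$-tree.
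\end{proof}

\begin{theorem}\label{thm:main}
Let $h\ge1$. If a DAG $G$ of in-degree at most $\Delta$ contains no subdivision of $Bt_h$, then $\peb(G)\le\Delta\cdot2^{36h}$.
\end{theorem}
\begin{proof}
We use induction on $h$. For $h=1$ the graph is empty. Let $h\ge2$, and let $f=\Delta\cdot2^{36(h-1)}$ be the bound for graphs with no $(h-1)$-tree. To pebble a vertex we only need the vertices that can reach it, so we may assume that $G$ is rooted. We may also assume that $G$ contains an $(h-1)$-tree.

Let $A$ be the shortest initial interval containing an $(h-1)$-tree, and let $r$ be the root of this tree. Deleting the last vertex of $A$ and using Lemma~\ref{lem:basic}(2) gives
\[
\peb(A)\le f+\Delta+1 .
\]
Let $H$ be the set of vertices outside $A$ that are reachable from $r$, and let $C$ be the set of the remaining vertices outside $A$. A path from $r$ to the sink avoids $C$. By Lemma~\ref{lem:join}, $C$ has no $(h-1)$-tree, so $\peb(C)\le f$.

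Put $Q=f+t^{35}+\Delta$. Cut $H$ into intervals $B_1,\dots,B_k$ from left to right, closing an interval as soon as its pebbling number exceeds $Q$. Then $\peb(B_j)>Q$ for $j<k$, and $\peb(B_j)\le Q+\Delta+1$ for all $j$.

We claim that fewer than $t^{21}$ disjoint paths of $H$ cross any $B_j$. Suppose that $\cP$ is a family of $t^{21}$ such paths. Then $j<k$. Every $P\in\cP$ extends to a path from $r$ to the sink without gaining a vertex of $B_j$. Indeed, the first vertex of $P$ is reachable from $r$ and precedes $B_j$, and the last vertex of $P$ has an out-neighbor that follows $B_j$. By Lemma~\ref{lem:join}, every $(h-1)$-tree in $B_j$ therefore meets every member of $\cP$.

Such a tree is covered by fewer than $t$ paths, so one of its paths meets at least $t^{20}$ members of $\cP$. By Lemma~\ref{lem:hit}, a single set $X$ of at most $t^{35}$ vertices meets all $(h-1)$-trees in $B_j$. The induction hypothesis and Lemma~\ref{lem:basic}(2) now give $\peb(B_j)\le t^{35}+f+\Delta=Q$. This contradiction proves the claim.

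By Lemma~\ref{lem:sweep}, $\peb(H)\le2t^{21}+2(Q+\Delta+1)+\Delta$. No edge goes from $C\cup H$ to $A$, and none goes from $H$ to $C$. Two applications of Lemma~\ref{lem:basic}(1) give
\begin{align*}
\peb(G)&\le\peb(A)+\peb(C)+\peb(H)+2\Delta\\
&\le 4f+2t^{35}+2t^{21}+8\Delta+3\\
&\le\Delta\,t^{36},
\end{align*}
where the last step uses $f=2^{-36}\Delta t^{36}$ and $t\ge4$.
\end{proof}

\begin{corollary}\label{cor:subtree}
Every nonempty DAG $G$ has a subgraph $T$ that is a tree directed towards its root and satisfies
\[
\peb(T)\le\peb(G)\le\Delta\cdot2^{36(\peb(T)+1)} .
\]
A class of bounded in-degree DAGs has bounded pebbling number if and only if, for some $h$, none of its members contains a subdivision of $Bt_h$.
\end{corollary}
\begin{proof}
Let $T$ be an $h$-tree in $G$ with $h$ as large as possible, and apply Lemma~\ref{lem:open} and Theorem~\ref{thm:main}.
\end{proof}

In Bennett's game, removing a pebble also requires all in-neighbors to be pebbled. For a rooted DAG $G$, let $\rev{G}$ be the number of pebbles needed to end with a pebble on the sink alone. A \emph{spanning in-tree} of $G$ is obtained by choosing one outgoing edge at each vertex other than the sink. The \emph{edge rank coloring number} $\erank{T}$ is the least number of ordered colors with which the edges of the underlying undirected tree can be colored so that any two edges of the same color are separated by an edge of a higher color. For a tree directed towards its root, $\rev{T}=\erank{T}+1$ \cite{KSS}.

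\begin{corollary}\label{cor:rev}
Let $G$ be a rooted DAG with $n\ge2$ vertices and no subdivision of $Bt_h$. For every spanning in-tree $T$ of $G$,
\[
\erank{T}+1\le\rev{G}\le\Delta^2\,2^{O(h)}\log n\le\Delta^2\,2^{O(h)}\,\erank{T}.
\]
\end{corollary}
\begin{proof}
A reversible pebbling of $G$ is also one of $T$, which gives the first inequality. A black pebbling with $p$ pebbles and $\tau$ moves can be made reversible with $O(p\log\tau)$ pebbles \cite{Ben89,Kra04}; see \cite[Theorem 4.1]{CLNV}. A shortest black pebbling with $p$ pebbles repeats no configuration, so $\tau\le(n+1)^p$. Theorem~\ref{thm:main} now gives the second inequality. Finally, the highest color in an edge rank coloring appears only once, and deleting that edge leaves a component with at least half of the vertices. Hence $\erank{T}\ge\log n$.
\end{proof}

Theorem~\ref{thm:main} is optimal up to the constant in the exponent.

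\begin{proposition}\label{prop:tight}
For infinitely many $h$, there is a DAG of in-degree $2$ with no subdivision of $Bt_h$ and with pebbling number $\Omega(2^h/h)$.
\end{proposition}
\begin{proof}
Paul, Tarjan and Celoni \cite{PTC77} construct, for infinitely many $n$, DAGs of in-degree $2$ with $n$ vertices and pebbling number $\Omega(n/\log n)$. Take the least $h$ with $2^h-1>n$.
\end{proof}

\section{Finding a Tree or a Pebbling in Polynomial Time}

The proof of Theorem~\ref{thm:main} recurses on too many subgraphs to run in polynomial time. With a slightly weaker bound, $O(n^2)$ subgraphs suffice. A pebbling with few pebbles may be very long, so the algorithm outputs a \emph{plan}: a recursive program of polynomial size that prints the moves.

The proofs of Lemmas~\ref{lem:fork}, \ref{lem:merge}, \ref{lem:windows}, \ref{lem:sweep} and \ref{lem:join} are polynomial time constructions. In Lemma~\ref{lem:fork}, we apply the two cases of the proof for as long as the claim fails. Each application shrinks $U$.

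\begin{theorem}\label{thm:alg}
There is a polynomial time algorithm which, given a nonempty DAG $G$, finds an integer $h\ge2$, a subdivision of $Bt_{h-1}$ in $G$, and a plan that pebbles any given vertex of $G$ with $O(\Delta\,2^h(h+1)!)$ pebbles. If $\peb(G)=k\ge2$, the plan uses $2^{O(k\log k)}$ pebbles.
\end{theorem}
\begin{proof}
Let $v_1,\dots,v_n$ be the topological order. For $a\le b$, let $G[a,b]$ consist of those vertices among $v_a,\dots,v_b$ that can reach $v_b$. For $h=1,2,\dots$ we fill a table. The entry $(a,b,h)$ is either an $h$-tree in $G[a,b]$, or a plan that pebbles any vertex of $G[a,b]$, within that graph, with at most $F_h$ pebbles. For $h=1$ all entries are trees, and we put $F_1=0$.

Let $h\ge2$, $t=2^h$ and $p=F_{h-1}+\Delta+1$. Cut $G'=G[a,b]$ into intervals, called \emph{layers}, from left to right. A layer that starts at $v_c$ is closed at the first vertex $v_e$ of $G'$, with $e\ge c$, for which the entry $(c,e,h-1)$ is a tree. The last layer may remain unclosed. For every $v_e$ in this layer, $G[c,e]$ consists exactly of the vertices of the layer that can reach $v_e$. So each closed layer comes with an $(h-1)$-tree. The table and Lemma~\ref{lem:basic}(2) give a plan with $p$ pebbles for each layer. If there is only one layer, we are done.

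Otherwise, let $A$ be the first layer and let $r$ be the root of its tree. As before, split $G'-A$ into the set $H$ of vertices reachable from $r$ and the remaining set $C$. Let $v_c$ be the first vertex of $G'-A$. For $v_e\in C$ we have $G[c,e]\subseteq C$. If one of these entries $(c,e,h-1)$ is a tree, then Lemma~\ref{lem:join} gives an $h$-tree. If not, they form a plan for $C$ with $F_{h-1}$ pebbles.

Group the layers after $A$ into blocks of $h$ consecutive layers, the last block possibly having fewer. Let $B_j$ be the part of $H$ in the $j$th block. Lemma~\ref{lem:basic}(1) gives a plan for $B_j$ with $h(p+\Delta)$ pebbles. Put $M=ht^8$, and test for each $j$ whether $M$ disjoint paths of $H$ cross $B_j$.

\begin{itemize}
\item \emph{There are $M$ such paths for some $j$.} Then the $j$th block is not the last, so it consists of $h$ closed layers. Each of the paths extends to a path from $r$ to the sink without gaining a vertex of the block. If one of them misses the tree of one of these layers, then Lemma~\ref{lem:join} gives an $h$-tree. Otherwise, partition these $h$ trees into a family $\cM$ of at most $\ell=ht$ disjoint paths. Apply Lemma~\ref{lem:windows} to the $h$ layers, with the first and the last enlarged so as to cover $G'$. We have $M=\ell t^7$ disjoint good paths, so the lemma returns an $h$-tree.

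\item \emph{There are no $M$ such paths for any $j$.} Then Lemma~\ref{lem:sweep} gives a plan for $H$. Combining it with the plans for $A$ and $C$ gives a plan for $G'$ with at most
\[
F_h=(2h+2)(F_{h-1}+2\Delta+1)+2h\cdot256^h+\Delta
\]
pebbles.
\end{itemize}

Dividing this recurrence by $2^h(h+1)!$ and summing a convergent series gives $F_h=O(\Delta\,2^h(h+1)!)$. Each entry is computed in polynomial time. A plan stores only its sets of vertices and pointers to entries of the previous level.

We stop at the first $h$ for which all entries $(1,b,h)$ are plans. Then $h\ge2$, and some entry $(1,b,h-1)$ is a tree. An $(h-1)$-tree has at least $2^{h-1}-1$ vertices, so $h=O(\log n)$ and the total time is polynomial. Finally, $h\le k+1$ by Lemma~\ref{lem:open}, and the maximum in-degree is less than $k$.
\end{proof}

\section{Hard DAGs without Large Trees or Grids}

Cook's pyramid with $j$ rows needs at least $j$ pebbles \cite{Cook74}, although its binary trees have height $O(\log j)$. One might hope that such grid-like graphs account for the whole gap in Corollary~\ref{cor:subtree}. For pathwidth they do: a graph with neither a binary tree of height $k$ nor a $k\times k$ grid as a minor has pathwidth $k^{O(1)}$ \cite{GJNW,CC16}. We show that pebbling behaves differently.

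The \emph{acyclic grid} of order $j$ has the vertices $(a,b)$ with $1\le a,b\le j$, and edges from $(a,b)$ to $(a+1,b)$ and $(a,b+1)$. It contains the pyramid with $j$ rows. The \emph{wall} of order $j$ is obtained by replacing each vertex $v$ with an edge $v^-v^+$, where $v^-$ takes the incoming edges and $v^+$ the outgoing ones. Reversing all edges of the wall gives an isomorphic graph.

\begin{theorem}\label{thm:grid}
For every $k\ge1$, there is a rooted DAG with in-degrees and out-degrees at most $2$ and with pebbling number at least $2^k$, which contains no subdivision of $Bt_{(k+1)^2}$ and no subdivision of the wall of order $2k+2$.
\end{theorem}
\begin{proof}
Put $m=2^k$. We define $G_0,\dots,G_k$, joining copies by paths in the manner of Carlson and Savage \cite{CS82}. The graph $G_0$ is a single vertex. The graph $G_{i+1}$ is built as follows.
\begin{enumerate}
\item Take one \emph{upper} copy of $G_i$, and $m$ \emph{lower} copies with sinks $z_1,\dots,z_m$.
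\item For each source $s$ of the upper copy, add a path $c_{s,1}\to\dots\to c_{s,m}\to s$ through new vertices.
\item For each $a\le m$, add a path from $z_a$ through new vertices $d_{a,s}$, one for each such $s$. Add all edges $d_{a,s}\to c_{s,a}$.
\end{enumerate}
We show that $G_k$ has the stated properties. It is rooted and satisfies the degree bounds.

\emph{Trees.} Each step multiplies the number of vertices by at most $4m$. So $G_k$ has at most $2^{k(k+2)}$ vertices, which is fewer than $Bt_{(k+1)^2}$ has.

\emph{Pebbling number.} By Lemma~\ref{lem:open}, it suffices to show for $i\le k$ that a set isolating a source of $G_i$ has at least $2^i-1$ vertices. This is trivial for $i=0$. Let $i<k$, and suppose that $X$ isolates a source $y$ of $G_{i+1}$ and that $|X|\le2^{i+1}-2\le m-2$.

The set $X$ also isolates $y$ in the lower copy containing it, so it has at least $2^i-1$ vertices there. Let $S$ be the nonempty set of sources of the upper copy that reach the sink while avoiding $X$. For each $s\in S$, the set $X$ contains some $c_{s,a}$. Otherwise, since $X$ misses at least two lower copies together with their paths from step 3, two sources of $G_{i+1}$ would reach the sink.

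Let $X'$ be the part of $X$ in the upper copy. Together with all but one of the vertices of $S$, it isolates a source of that copy. So $|X'|+|S|\ge2^i$. Adding the three disjoint contributions gives $|X|\ge2^{i+1}-1$, a contradiction.

\emph{Walls.} Let $r_i$ be the pebbling number of $G_i$ with all edges reversed, so that $r_0=1$. In the reverse of $G_{i+1}$, any vertex of the upper copy and any vertex $c_{s,a}$ can be pebbled with $\max(r_i,2)$ pebbles. We can then move one pebble along the vertices $d_{a,s}$ to $z_a$, pebbling each $c_{s,a}$ afresh when it is needed. This takes at most $r_i+2$ pebbles. While holding $z_a$, we can pebble its lower copy with $r_i$ further pebbles. Hence $r_{i+1}\le r_i+2$, and $r_k\le2k+1$.

If $G_k$ contained a subdivision of the wall of order $2k+2$, then so would its reverse. Such a subdivision becomes the acyclic grid when we repeatedly contract suitable edges $uw$ in which $w$ has in-degree one. A contraction of this kind does not increase the pebbling number, since a pebble on $w$ can be treated as a pebble on $u$. Cook's bound would then give $r_k\ge2k+2$, a contradiction.
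\end{proof}

\section{Discussion \& Open Problems}

A bounded in-degree DAG that is hard to pebble contains a tree that is hard to pebble. The loss in passing to the tree is singly exponential, and this cannot be avoided. So whenever a family of such DAGs needs unboundedly many pebbles, the original argument of Paterson and Hewitt proves it, applied to subgraphs that can be found in polynomial time.

Several questions remain.
\begin{itemize}
\item Find the best exponent in Theorem~\ref{thm:main}. Do $O(2^h)$ pebbles suffice for in-degree $2$?
\item Let $T$ be a binary tree that need not be complete. Does excluding a subdivision of $T$ bound the pebbling number by $\Delta\cdot|T|^{O(1)}$?
\item Give a polynomial time algorithm that finds a plan with $k^{O(1)}$ pebbles for a DAG with pebbling number $k$. By Theorem~\ref{thm:grid}, its lower bounds cannot come from subdivided trees and walls alone.
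\end{itemize}

\end{document}
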